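# How many truth values does a restricted Nmatrix need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coniglio and Toledo characterized da Costa's logic $C_n$ by a restricted non-deterministic matrix with $n+2$ values, whose truth tables on subformulas decide $C_n$. We show that three values suffice for every $n$, and that two do not. If each restriction may involve at most $w\ge4$ subformulas, the optimal number of values is $n^{1/(w-2)}$ up to an absolute constant. At the width $w=4$ used by Coniglio and Toledo, this is $\Theta(\sqrt n)$. We then determine the scope of the method. Over a finite signature with a connective of arity at least two, a logic has a finitely presented restricted Nmatrix with polynomial-time constructible table columns exactly when it is finitary and in coNP. Four values always suffice, three suffice if some theorem contains a variable, and both bounds are optimal.

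## 1. Setting and results

Signatures are finite, and $Fm$ is the set of formulas in the variables $p_0,p_1,\dots$. A *logic* is a substitution-invariant Tarskian consequence relation $\vdash$. A *theory* is a set closed under $\vdash$. A logic is recursively enumerable (r.e.), decidable or in coNP if its set of valid inferences with finitely many premises is.

An *Nmatrix* has a set $V$ of values, a subset of designated values, and for each $k$-ary connective a map from $V^k$ to nonempty subsets of $V$. A *restricted Nmatrix* (RNmatrix) retains only some of the valuations. If the retained set is arbitrary, two values suffice for every logic [13, Ch. 4], but this gives neither a finite description nor an algorithm. We therefore consider finitely many schematic restrictions.

A *pattern* is a finite set of signed formulas $\psi:a$, with $a\in V$. A map $r:X\to V$ *realizes* it if, for some substitution $\sigma$, every member $\psi:a$ satisfies $\sigma\psi\in X$ and $r(\sigma\psi)=a$.

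A *presentation* is a finite Nmatrix with finitely many forbidden patterns. A *row* on a subformula-closed set $X$ is a map $X\to V$ that respects the operations and realizes no forbidden pattern. A *valuation* is a row on $Fm$. A *countermodel* to an inference designates its premises but not its conclusion. The logic presented consists of the inferences to which no valuation is a countermodel.

The operations are themselves expressible by forbidden patterns. The *width* of a presentation is the largest number of distinct subformulas in one pattern, these included.

A finite subformula-closed set $X\supseteq S$ *decides* the finite set $S$ if no row on $X$ is a countermodel to a valid inference among members of $S$. Invalid inferences always have countermodel rows, so the rows on $X$ then form a truth table for $S$. A presentation has

- *subformula tables* if every $S$ is decided by the set of its subformulas;
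- *polynomial tables* if some $X$ deciding $S$ can be computed from $S$ in polynomial time;
- *computable tables* if some such $X$ can be computed.

### Previous results

Write $\bullet\alpha=\alpha\wedge\neg\alpha$, $\alpha^0=\alpha$, $\alpha^{i+1}=\neg{\bullet}(\alpha^i)$ and $\alpha^{(n)}=\alpha^1\wedge\dots\wedge\alpha^n$. For $n\ge1$, the logic $C_n$ extends positive intuitionistic logic by
$$\alpha\vee\neg\alpha,\quad \neg\neg\alpha\to\alpha,\quad \alpha^{(n)}\to(\alpha\to(\neg\alpha\to\beta)),\quad (\alpha^{(n)}\wedge\beta^{(n)})\to(\alpha\odot\beta)^{(n)},$$
where $\odot\in\{\wedge,\vee,\to\}$. Already $C_1$ has no finite characteristic Nmatrix [2].

Let $A_n$ have the values $T,t_0,\dots,t_{n-1},F$, and let $D$, the designated set, contain all but $F$. Put $\neg T=\{F\}$, $\neg F=\{T\}$ and $\neg t_k=D$. To compute $a\odot b$, apply the classical connective, reading designated values as true. If the result is false, then $a\odot b=\{F\}$. If it is true, then $a\odot b=\{T\}$ when $a,b\in\{T,F\}$, and $a\odot b=D$ otherwise.

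**Theorem (Coniglio–Toledo [5], [13, Ch. 5]).** *$C_n$ is presented, with subformula tables, by $A_n$ under these restrictions:*

- *if $\nu(\alpha)=t_0$, then $\nu(\bullet\alpha)=T$;*
- *if $\nu(\alpha)=t_k$ with $k\ge1$, then $\nu(\bullet\alpha)\notin\{T,F\}$ and $\nu(\alpha^1)=t_{k-1}$.*

Call this presentation $R_n$. It has $n+2$ values and width at most $4$. To my knowledge this is the best previous bound for subformula tables, and it is the semantics used in the recent prover [10]. The two-valued semantics of [11] needs columns beyond the subformulas. A fixed Nmatrix with level-dependent restrictions is used for a different hierarchy in [4]. Toledo [13, Ch. 4 and Conclusion] asks how expressive effective RNmatrices are, and whether the truth-table method can be systematized.

### New results

**Theorem 1.** *Every $C_n$ has a three-valued presentation with two forbidden patterns in which every row extends to a valuation. In particular it has subformula tables. No presentation of $C_n$ with fewer values has subformula tables.*

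**Theorem 2.** *For $n\ge1$ and $w\ge4$, let $\mu(n,w)$ be the least number of values in a presentation of $C_n$ with subformula tables and width at most $w$. Then*
$$n^{1/(w-2)}\le\mu(n,w)\le 6\left\lceil(3n)^{1/(w-2)}\right\rceil<17\,n^{1/(w-2)}.$$

**Theorem 3.** *Let $L$ be a logic whose signature has a connective of arity at least two.*

*(a) $L$ has a presentation iff it is finitary and r.e.*

*(b) $L$ has a presentation with computable tables iff it is finitary and decidable.*

*(c) $L$ has a presentation with polynomial tables iff it is finitary and in coNP.*

*In each case four values suffice. Three suffice if some theorem of $L$ contains a variable.*

**Theorem 4.** *There are finitary logics $L_1,L_2,L_3$, decidable in polynomial time, such that:*

- *$L_1$ has a single unary connective and has no presentation;*
- *$L_2$ has a binary connective and a theorem containing a variable, and needs three values;*
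- *$L_3$ has a binary connective and needs four values.*

*None of them has a presentation with subformula tables.*

So in Theorem 3 the arity hypothesis, both bounds on the values, and the use of extra columns are all necessary.

For example, the local consequence relation of S5 is in coNP [9], so it has a three-valued presentation with polynomial tables. S4 and intuitionistic logic are PSPACE-hard [9, 12]. They have no presentation with polynomial tables, whatever the number of values, unless NP = PSPACE.

## 2. A locality lemma

View a set of formulas as a graph by joining each formula to its immediate subformulas. Substitutions map connected sets to connected sets.

**Lemma 5.** *Let $v$ be a valuation of a presentation of width at most $w$. Let $X$ be subformula-closed and $r:X\to V$. Suppose that for every connected subformula-closed $Y$ with $|Y|\le w$, and every substitution $\sigma$ with $\sigma Y\subseteq X$, there is a substitution $\tau$ with $r\circ\sigma=v\circ\tau$ on $Y$. Then $r$ is a row.*

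*Proof.* Suppose $r$ realizes a forbidden pattern through $\sigma$. Split the set of subformulas of the pattern into connected components. These are subformula-closed and share no variables. Their substitutions $\tau$ therefore combine into one, through which $v$ realizes the pattern. This is a contradiction. ∎

## 3. Proof of Theorem 1

Write the values of $A_1$ as $T,t,F$. Let $M_n$ be $A_1$ with the forbidden patterns
$$\Pi=\{p:t,\ \ p^1:T\},\qquad \Pi_n=\{\bullet(p^{n-1}):t\}.$$

**$M_n$ presents $C_n$.** Let $\pi$ send each $t_k$ to $t$ and fix $T$ and $F$. A map $\nu$ respects the operations of $A_n$ iff $\pi\nu$ respects those of $A_1$, and the two maps designate the same formulas. It suffices to show that the valuations of $M_n$ are exactly the maps $\pi\nu$ with $\nu$ a valuation of $R_n$.

Let $\nu$ be a valuation of $R_n$. Passing from $\alpha$ to $\alpha^1$ changes its value by
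$$t_k\mapsto t_{k-1}\ (k\ge1),\qquad t_0\mapsto F,\qquad F\mapsto T,\qquad T\mapsto T.$$
Hence $\pi\nu$ avoids $\Pi$. Also $\nu(\alpha^{n-1})\in\{T,F,t_0\}$, so $\nu(\bullet(\alpha^{n-1}))\in\{T,F\}$. Hence $\pi\nu$ avoids $\Pi_n$.

Conversely, let $v$ be a valuation of $M_n$. If $v(\alpha)\ne t$, put $\nu(\alpha)=v(\alpha)$. If $v(\alpha)=t$, put $\nu(\alpha)=t_k$, where $k$ is least with $v(\bullet(\alpha^k))\ne t$. By $\Pi_n$ we have $k\le n-1$.

If $k=0$, then $\bullet\alpha$ is designated and its value is not $t$, so it is $T$. If $k\ge1$, then $v(\bullet\alpha)=t$, so $\alpha^1$ is designated. By $\Pi$ we get $v(\alpha^1)=t$, and therefore $\nu(\alpha^1)=t_{k-1}$. Thus $\nu$ is a valuation of $R_n$ with $\pi\nu=v$.

**Rows extend.** Extend a row by induction on formulas. Give a new variable the value $F$. Give a new binary compound its permitted value in $\{T,F\}$. Give a new $\neg\alpha$ the value $F$, $t$ or $T$ according as $\alpha$ has $T$, $t$ or $F$.

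No new conjunction has value $t$, so $\Pi_n$ is avoided. If $\alpha$ has value $t$, then $\bullet\alpha$ is designated, so a new $\alpha^1$ receives $F$ or $t$. If $\alpha^1$ is old, so is $\alpha$. Hence $\Pi$ is avoided.

**Two values do not suffice.** Consider a presentation of $C_n$ with at most two values and width at most $w$. Since $C_n$ has both theorems and non-theorems, exactly one value is designated and one is not.

Put $\beta_0(x)=x$ and $\beta_{i+1}(x)=\beta_i(x)\vee\beta_i(x)$. From $M_n$ we obtain
$$\neg\beta_w(p)\vdash\neg p,\qquad p,\ q,\ \neg\beta_w(q)\nvdash\neg p.$$
For the first, if $\neg p$ has value $F$, then every $\beta_i(p)$ has value $T$. For the second, give $p$ the value $T$ and all subformulas of $\neg\beta_w(q)$ the value $t$.

Let $v$ be a two-valued countermodel valuation to the second inference. It designates all $\beta_i(p)$ and $\beta_i(q)$, since they follow from the premises.

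The subformulas of the first inference form a path on $w+3$ vertices, with ends $\neg p$ and $\neg\beta_w(p)$. Let $r$ designate all of them except $\neg p$. A connected subset of size at most $w$ misses one end. If it misses $\neg\beta_w(p)$, then $r$ agrees with $v$ on it. If it misses $\neg p$, then $r$ agrees on it with $v$ composed with $p\mapsto q$. By Lemma 5, $r$ is a row, and it is a countermodel to a valid inference. ∎

**Remark.** A table of $M_n$ with $a$ variables and $b$ compound columns has at most $3^a2^b$ rows, independently of $n$. By contrast, $R_n$ has at least $n^{b+1}$ rows for $\neg^bp$. Also, $\Pi_n$ cannot be realized on fewer than $3n$ columns. So $A_1$ with $\Pi$ alone decides the finite inferences common to all $C_n$, that is, those of the deductive limit studied in [3].

## 4. Proof of Theorem 2

Define the *chain* of $\alpha$ by
$$c_{3i}(\alpha)=\alpha^i,\qquad c_{3i+1}(\alpha)=\neg(\alpha^i),\qquad c_{3i+2}(\alpha)=\bullet(\alpha^i).$$
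All congruences below are modulo $3$. For $h\ge1$ we have $c_h=c_{h-2}\wedge c_{h-1}$ if $h\equiv2$, and $c_h=\neg c_{h-1}$ otherwise.

### Lower bound

We use a pumping argument, in the spirit of [2]. Write $c_h=c_h(p)$. In $C_n$,
$$c_0,\dots,c_{3n}\vdash q,\qquad c_0,\dots,c_{3n-1}\nvdash q.$$
The first holds because the premises include $p,\neg p,p^1,\dots,p^n$. The second is witnessed by the row of $M_n$ giving $t$ to $c_0,\dots,c_{3n-2}$, $T$ to $c_{3n-1}$ and $F$ to $q$.

Take a presentation of $C_n$ of width at most $w$ with $|V|^{w-2}<n$. Let $v$ be a countermodel valuation to the second inference. Two of the $n$ blocks
$$\big(v(c_{3i+2}),\dots,v(c_{3i+w-1})\big),\qquad 0\le i<n,$$
coincide, say those at $i<j$. Put $d=3(j-i)$. On $X=\{q,c_0,\dots,c_{3n}\}$ define $r(q)=v(q)$ and
$$r(c_h)=\begin{cases}v(c_h)&\text{if }h\le3j+w-1,\\ v(c_{h-d})&\text{if }h\ge3j+2.\end{cases}$$
The two cases agree on their overlap. Every $c_h\in X$ is designated: use the first case for $h\le3j+1$ and the second otherwise. So $r$ is a countermodel to the first inference, and it remains to show that $r$ is a row.

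Let $Y,\sigma$ be as in Lemma 5. If $\sigma Y=\{q\}$, take $\tau=\sigma$. Otherwise $\sigma Y=\{c_h:h\in I\}$ for some $I$ with $|I|\le w$.

A compound member of $Y$, together with its immediate subformulas, is mapped onto an interval of indices whose least element is $\not\equiv1$. By connectedness $I$ is an interval, and either $|I|=1$ or $\min I\not\equiv1$. Hence $I\subseteq[0,3j+w-1]$ or $I\subseteq[3j+2,\infty)$.

In the first case take $\tau=\sigma$. In the second, for each variable $x\in Y$ put $\tau x=c_{h-d}$ when $\sigma x=c_h$. Since $3$ divides $d$, induction on $\psi\in Y$ shows that $\sigma\psi=c_h$ implies $\tau\psi=c_{h-d}$. So Lemma 5 applies, and the presentation does not have subformula tables.

### Upper bound

If $w\ge3n$, then $M_n$ has width at most $w$. Otherwise put
$$m=w-2,\qquad N=3n-w,\qquad s=\lceil(3n)^{1/m}\rceil,\qquad Q=\{0,\dots,s-1\}.$$
We replace $\Pi_n$ by a counter spread over $m$ consecutive formulas of a chain.

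A de Bruijn sequence [1], cut at a suitable place, gives a word over $Q$ that contains every word of length $m$ exactly once and ends in $0^m$. Since $s^m\ge N+1$, we can take its last $N+m$ letters and continue with zeros. Call the resulting sequence $a_2,a_3,\dots$, and put $b_j=(a_j,\dots,a_{j+m-1})$.

The blocks $b_2,\dots,b_{N+2}$ are distinct, and $b_j=0^m$ for $j\ge N+2$. So there is a *rank* function $\rho:Q^m\to\{0,\dots,N\}$ with
$$\rho(b_j)=\min(j-2,N)\qquad(j\ge2).$$

Take the $6s$ values $\{T,t,F\}\times\{0,1\}\times Q$, and call the components *truth*, *flag* and *colour*. The operations and designation are those of $A_1$ on the truth component, with the other components unconstrained. For a negation, put $c_{-1}(\neg\beta)=\beta$. Impose the following restrictions.

1. The truth components avoid $\Pi$.
2. Every formula $\alpha^1$ has flag $1$.
3. Let $k\in\{-1,0,1\}$. Let $\alpha$ have flag $1$, and be a negation if $k=-1$. Let $B$ and $B'$ be the blocks of colours of $c_k(\alpha),\dots,c_{k+m-1}(\alpha)$ and of $c_{k+1}(\alpha),\dots,c_{k+m}(\alpha)$. Then:
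   - (i) $\rho(B')\ge\min(\rho(B)+1,N)$;
   - (ii) if $\rho(B')=N$ and $k+m\equiv2$, the truth component of $c_{k+m}(\alpha)$ is not $t$.

These amount to finitely many forbidden patterns of width at most $m+2=w$.

*Every row projects to a row of $M_n$.* Only $\Pi_n$ needs checking. Suppose $c_{3n-1}(\alpha)$ is in the domain. For $2\le j\le N+1$, write $j=3i+k$ with $i\ge1$ and $k\in\{-1,0,1\}$. Since $j+m\le3n-1$, the formulas of restriction 3 for $\alpha^i$ and $k$ are in the domain, and $\alpha^i$ has flag $1$.

By (i) and induction on $j$, the colour block starting at $c_{j+1}(\alpha)$ has rank at least $j-1$. For $j=N+1$ this block has rank $N$ and ends at $c_{3n-1}(\alpha)$. By (ii), that formula does not have truth component $t$.

*Every valuation of $M_n$ lifts.* Call a formula a *root* if it is not of the form $\beta^1$. Every formula is uniquely $\alpha^i$ with $\alpha$ a root. Give flag $1$ exactly to the non-roots. For each root $\alpha$ and $j\ge2$, give $c_j(\alpha)$ the colour $a_j$. Give all other formulas colour $0$. This is well defined: for $j=3i+2+e$ with $0\le e\le2$, the formula $c_j(\alpha)=\neg^e{\bullet}(\alpha^i)$ determines $e$, $i$ and $\alpha$.

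Restrictions 1 and 2 clearly hold. A flagged formula is $\alpha^i$ with $\alpha$ a root and $i\ge1$. For it, restriction 3 concerns $B=b_j$ and $B'=b_{j+1}$, where $j=3i+k\ge2$. So (i) holds. Under the hypotheses of (ii), we have $j+m\ge3n-1$ and $j+m\equiv2$. Then $c_{j+m}(\alpha)$ is an instance of $\bullet(p^{n-1})$, and (ii) follows from $\Pi_n$.

Thus this presentation has the same logic as $M_n$ and inherits subformula tables. Finally, $6s\le6(\sqrt3+1)n^{1/m}<17n^{1/m}$. ∎

## 5. Proof of Theorem 3

### 5.1 Necessity

Suppose $L$ has a presentation and $\Gamma\vdash\varphi$. For finite subformula-closed $X\ni\varphi$, let $K_X\subseteq V^{Fm}$ consist of the maps whose restriction to $X$ is a row designating $\Gamma\cap X$ but not $\varphi$. These sets are closed, decrease as $X$ grows, and have empty intersection.

By compactness some $K_X$ is empty, and then $\Gamma\cap X\vdash\varphi$. So $L$ is finitary, and searching for such an $X$ shows that $L$ is r.e.

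Whether a map on $X$ is a row can be checked in polynomial time, since a pattern with $k$ variables has at most $|X|^k$ instances in $X$. Hence computable tables give decidability, and polynomial tables give membership in coNP.

For sufficiency, we keep one extra bit in each value and use it to store computations. The ingredients are Cook's computation tableaux [6] and Horn-clause parsing as in logic programming. The use of auxiliary predicates goes back to Kleene and to Craig and Vaught [7]. Greati and Marcos [8] used a second bit to finitely axiomatize certain logics given by finite Nmatrices.

### 5.2 A machine

Code formulas in Polish notation:
$$\ulcorner p_l\urcorner=\mathtt s^l\mathtt v,\qquad \ulcorner\odot(\alpha_1,\dots,\alpha_k)\urcorner=\odot\ulcorner\alpha_1\urcorner\cdots\ulcorner\alpha_k\urcorner.$$
No code is a proper prefix of another. A *signed list* is a word $u=\epsilon_1\ulcorner\alpha_1\urcorner\cdots\epsilon_k\ulcorner\alpha_k\urcorner$ with $k\ge0$ and $\epsilon_l\in\{+,-\}$. It is *coherent* if no negatively signed formula follows in $L$ from the positively signed ones.

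There are a nondeterministic Turing machine and a function $h$ with the following properties. On a coherent list the machine has an infinite run. On an incoherent list $u$, every run has at most $h(|u|)$ steps.

In case (a), take a deterministic machine that halts exactly on the incoherent lists. In cases (b) and (c), coherence is respectively decidable or in NP, and we make the machine loop on acceptance. Then $h$ can be taken computable or polynomial, respectively.

Use a standard normal form. There is one tape, with cells $0,1,\dots$. The head starts on cell $1$, moves at every step, and never visits cell $0$. The state and scanned symbol determine whether the machine halts, what it writes and where it moves. Only the next state is chosen nondeterministically.

Let $Z$ consist of the tape symbols and the pairs (state, tape symbol). The initial configuration is $\#\triangleright u\sqcup\sqcup\cdots$, where $\triangleright\in Z$ carries the initial state and $\sqcup$ is the blank. Let $\delta(a,b,c)\subseteq Z$ be the set of possible next contents of a cell containing $b$ with neighbours $a,c$. It is empty if $b$ is a halting pair.

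A *diagram of size $H\le\infty$* for $u$ is a map $\Phi(j,i)\in Z$, defined for $j+i\le H$, such that $\Phi(0,\cdot)$ agrees with the initial configuration, $\Phi(j,0)=\#$, and
$$\Phi(j+1,i+1)\in\delta\big(\Phi(j,i),\Phi(j,i+1),\Phi(j,i+2)\big).$$
At each step only the cell receiving the head involves a choice, and at time $j$ the head is at a cell numbered at most $j+1$. So a diagram of size $2k+3$ records a run of $k+1$ steps. Therefore:

> **(∗)** A coherent list has an infinite diagram. A signed list $u$ with a diagram of size $2h(|u|)+3$ is coherent.

### 5.3 Finitely many conditions

Fix a connective $\diamond$ of arity at least two, and write $x*y=\diamond(x,\dots,x,y)$. Relative to a formula $z$, put
$$x'=z*x,\qquad \underline0=z,\qquad \underline{i+1}=\underline i\,'.$$
The *letters* are the connectives and $\mathtt s,\mathtt v,?$. Number them, and write $a\cdot y=\underline l*y$ if $a$ is letter number $l$. For words put $a_1\cdots a_k\cdot y=a_1\cdot(\cdots(a_k\cdot y))$.

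For any fixed $z$, the numerals are distinct. Moreover $a\cdot y$ determines $a$ and $y$, and differs from $z$ because it properly contains $z$. Induction on $U$ gives:

> **(∗∗)** If $U\cdot y=W\cdot z$, then $W=UW_1$ and $y=W_1\cdot z$ for some word $W_1$. In particular, $W\cdot z$ determines $W$.

Define partial projections by $(f*g)\langle0\rangle=f$ and $(f*g)\langle l+1\rangle=g\langle l\rangle$. Let $\alpha[e]$ result from replacing each $p_l$ in $\alpha$ by $e\langle l\rangle$, provided these are all defined.

We use a unary predicate $\mathrm{Des}$ and auxiliary predicates $\mathrm{Var},\mathrm{Form},\mathrm{List},\mathrm{Rest}$ and $G_a$ for $a\in Z$. Every auxiliary predicate has two further initial arguments $z,e$, which are the same throughout a condition and are not displayed. All variables range over formulas.

1. $\mathrm{Var}(\mathtt v\cdot y,\,y,\,f*g,\,f)$.
2. $\mathrm{Var}(x,y,g,f)\Rightarrow\mathrm{Var}(\mathtt s\cdot x,\,y,\,f_1*g,\,f)$.
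3. $\mathrm{Var}(x,y,e,f)\Rightarrow\mathrm{Form}(x,y,f)$.
4. For each $k$-ary $\odot$: if $\mathrm{Form}(x_{l-1},x_l,f_l)$ for $1\le l\le k$, then $\mathrm{Form}(\odot\cdot x_0,\,x_k,\,\odot(f_1,\dots,f_k))$.
5. $\mathrm{List}(z)$. Also $\mathrm{Form}(x,y,f)\ \&\ \mathrm{List}(y)\Rightarrow\mathrm{List}(?\cdot x)$.
6. $\mathrm{List}(x)\Rightarrow G_\#(x,\underline0,\underline0)\ \&\ G_\triangleright(x,\underline0,\underline1)\ \&\ \mathrm{Rest}(x,\underline2,x)$.
7. For each letter $a$: $\mathrm{Rest}(x,i,a\cdot y)$ implies $\mathrm{Rest}(x,i',y)$ and, unless $a$ is $?$, also $G_a(x,\underline0,i)$.
8. If $\mathrm{Rest}(x,i,?\cdot y)$ and $\mathrm{Form}(y,y_1,f)$, then $G_+(x,\underline0,i)$ when $\mathrm{Des}(f)$ holds, and $G_-(x,\underline0,i)$ when it fails.
9. $\mathrm{Rest}(x,i,z)\Rightarrow\mathrm{Rest}(x,i',z)\ \&\ G_\sqcup(x,\underline0,i)$.
10. $G_\#(x,j,\underline0)\Rightarrow G_\#(x,j',\underline0)$.
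11. For $a,b,c\in Z$: if $G_a(x,j,i)$, $G_b(x,j,i')$ and $G_c(x,j,i'')$, then $G_d(x,j',i')$ for some $d\in\delta(a,b,c)$.

Conditions 1–5 parse a list of formulas. Conditions 6–9 copy it to the tape, with signs given by $\mathrm{Des}$. Conditions 10–11 run the machine.

### 5.4 The presentation

In general take $V=\{0,1\}^2$ and $\theta(p)=p$. If some theorem of $L$ contains a variable, take instead $V=\{0,1\}^2\setminus\{(0,1)\}$, and let $\theta(p)$ be that theorem with all its variables replaced by $p$. A value is designated if its first bit is $1$. Every operation returns all of $V$.

Assign to each atom a formula, its *carrier*. The carrier of $\mathrm{Des}(\alpha)$ is $\alpha$. Number the auxiliary predicates. The carrier of the $l$-th one at the arguments $(z,e,x_1,\dots,x_k)$ is
$$\theta\big(z*(\underline l*(e*(x_1*(\cdots*x_k))))\big).$$
This formula determines $z$, then $l$, then the remaining arguments. So distinct auxiliary atoms have distinct carriers. Carriers also commute with substitutions.

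Given a map into $V$, read a $\mathrm{Des}$-atom as the first bit of the value of its carrier, and an auxiliary atom as the second bit. For each condition, forbid every assignment of values to its carriers that falsifies it.

This gives finitely many forbidden patterns. A map on a subformula-closed set $X$ is a row iff it satisfies all instances of conditions 1–11 whose carriers lie in $X$.

**Lemma 6.** *Every theory $\Delta$ of $L$ is the set of formulas designated by some valuation.*

*Proof.* Interpret $\mathrm{Des}$ as $\Delta$. For all formulas $z,e$, define:

- $\mathrm{Var}(x,y,g,f)$ iff $x=\mathtt s^l\mathtt v\cdot y$ and $f=g\langle l\rangle$ for some $l$;
- $\mathrm{Form}(x,y,f)$ iff $x=\ulcorner\alpha\urcorner\cdot y$ and $f=\alpha[e]$ for some $\alpha$;
- $\mathrm{List}(x)$ iff $x=W\cdot z$ for some $W={?}\ulcorner\alpha_1\urcorner\cdots{?}\ulcorner\alpha_k\urcorner$ with all $\alpha_l[e]$ defined.

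Conditions 1–5 hold by definition.

If $\mathrm{List}(x)$ fails, make all $\mathrm{Rest}$-atoms and $G$-atoms for $z,e,x$ false. If it holds, $W$ is unique by (∗∗). Form a signed list $u$ by replacing the $l$-th $?$ with $+$ if $\alpha_l[e]\in\Delta$, and with $-$ otherwise. Since $\Delta$ is a theory and $L$ is substitution-invariant, $u$ is coherent. Choose an infinite diagram $\Phi$ for $u$.

For these $z,e,x$, make exactly the following atoms true:
$$G_{\Phi(j,i)}(x,\underline j,\underline i),\qquad \mathrm{Rest}(x,\underline{i+2},W_i\cdot z)\qquad(i,j\ge0).$$
Here $W_i$ is $W$ without its first $i$ letters, and is empty if $i\ge|W|$.

Conditions 6, 10 and 11 hold because $\Phi$ is a diagram. Conditions 7 and 9 follow from (∗∗). In condition 8, (∗∗) shows that $i$ is the numeral of the cell of the $l$-th $?$ for some $l$, and that $y$ represents the part of $W$ after that letter. Codes are prefix-free, so $\mathrm{Form}(y,y_1,f)$ forces $f=\alpha_l[e]$. The required sign is therefore the one in $u$.

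Now let the first bit of $v$ be the characteristic function of $\Delta$. Let the second bit be $1$ exactly on the carriers of true auxiliary atoms. In the three-valued case these carriers are theorems and so lie in $\Delta$, hence $(0,1)$ does not occur. Thus $v$ is a valuation. ∎

**Lemma 7.** *For every finite $S$ there is a finite subformula-closed $X\supseteq S$ on which no row is a countermodel to an $L$-valid inference among members of $S$. It is computable in case (b), and computable in polynomial time in case (c).*

*Proof.* Let $S=\{\beta_1,\dots,\beta_k\}$ have the variables $q_0,\dots,q_{m-1}$. Let $\alpha_l$ be $\beta_l$ with each $q_i$ renamed to $p_i$. Put
$$z=p_0,\qquad e=q_0*(\cdots*(q_{m-1}*z)),\qquad W={?}\ulcorner\alpha_1\urcorner\cdots{?}\ulcorner\alpha_k\urcorner,$$
and put $x=W\cdot z$ and $H=2h(|W|)+3$. Then $\alpha_l[e]=\beta_l$.

Let $Y$ be the set of subformulas of $S\cup\{e,x,\underline H\}$. Take all instances of conditions 1–11 whose variables receive values in $Y$. Let $X$ be the subformula closure of $S$ and the carriers of these instances.

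The length $|W|$ is at most quadratic in the length of $S$. The unbounded nestings of $*$ are all in its second argument, which is not duplicated. There are finitely many conditions. So $X$ can be written down in time polynomial in $H$ and the length of $S$.

Let $r$ be a row on $X$. Let $u$ be $W$ with the $l$-th $?$ replaced by $+$ if $r$ designates $\beta_l$, and by $-$ otherwise. All instances used below have their variables in $Y$.

Consider an occurrence of a subformula $\alpha$ of some $\alpha_l$, and let $U$ be the part of $W$ following its code. By conditions 1–4 and induction on $\alpha$, the row satisfies
$$\mathrm{Form}(\ulcorner\alpha\urcorner U\cdot z,\ U\cdot z,\ \alpha[e]).$$
Condition 5 then gives $\mathrm{List}(x)$. Conditions 6–9 give $G_{\Phi(0,i)}(x,\underline0,\underline i)$ for $i\le H$, where $\Phi(0,\cdot)$ is the initial configuration on $u$.

By conditions 10–11 and induction on $j$, we can choose $\Phi(j,i)$ for all $j+i\le H$ so that $G_{\Phi(j,i)}(x,\underline j,\underline i)$ holds and $\Phi$ is a diagram. By (∗), $u$ is coherent. Since renaming variables preserves valid inferences, $r$ designates every member of $S$ that follows from its designated members of $S$. ∎

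If $\Gamma\nvdash\varphi$, Lemma 6 applied to the theory generated by $\Gamma$ gives a countermodel valuation. If $\Gamma\vdash\varphi$, then $\Gamma_0\vdash\varphi$ for some finite $\Gamma_0\subseteq\Gamma$, and Lemma 7 for $S=\Gamma_0\cup\{\varphi\}$ excludes a countermodel valuation. So we have a presentation of $L$, and Lemma 7 supplies its tables. This proves Theorem 3. ∎

## 6. Proof of Theorem 4

Let $\Box$ be unary and $*$ binary. Call a formula *mixed* if it contains $*$.

- $L_1$ has signature $\{\Box\}$ and the rules $\alpha,\Box^k\alpha\vdash\Box\alpha$ for all composite $k$.
- $L_2$ has signature $\{\Box,*\}$, the same rules, and all mixed formulas as axioms.
- $L_3$ has signature $\{\Box,*\}$, the same rules as $L_1$, the rules $\alpha,\Box^k\alpha\vdash\alpha*\alpha$ for composite $k$, and $\gamma\vdash\gamma'$ for all mixed $\gamma,\gamma'$.

These sets of finitary rules are closed under substitution. The unmixed consequences of a finite $\Gamma$ arise from unmixed premises by the first rule alone. They are subformulas of $\Gamma$ and can be computed in polynomial time. In $L_3$, the mixed formulas follow exactly when $\Gamma$ contains one, or the second rule applies to two unmixed consequences. So all three logics are decidable in polynomial time.

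**Pumping.** Take a presentation of one of these logics, of width at most $w$. Fix a prime $k>|V|^w+1$, and let $v$ be a valuation designating $p$ and $\Box^kp$. Put $a_h=v(\Box^hp)$.

Two of the blocks $(a_i,\dots,a_{i+w-1})$ with $2\le i\le k$ coincide, say at $i$ and $i+d$. Repeat the segment $a_i,\dots,a_{i+d-1}$ another $k$ times. The resulting sequence $b$ has only blocks of length $w$ that occur in $a$. For the composite number $K=k(d+1)$, it satisfies
$$b_0=a_0,\qquad b_1=a_1,\qquad b_K=a_k.$$

Put $r(\Box^hq)=b_h$ for every variable $q$. Then $r$ is a row on the unmixed formulas. If $v$ is constant on the mixed formulas, extending $r$ by that constant gives a valuation.

Both claims follow from Lemma 5. Given $\sigma$, put $\tau x=\sigma x$ if $\sigma x$ is mixed. If $\sigma x=\Box^hq$, put $\tau x=\Box^lp$, where the block of $a$ at $l$ equals the block of $b$ at $h$.

**Designated values.** Since $k$ is prime, the set consisting of $p$, $\Box^kp$ and all mixed formulas is a theory in each of the three logics. Choose $v$ designating this theory but not $\Box p$. Then $r$ is a countermodel row to the valid inference $p,\Box^Kp\vdash\Box p$. So the presentation does not have subformula tables.

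If there are no mixed formulas, or there is only one designated value, then $r$ extends to a valuation, which is impossible. Hence $L_1$ has no presentation, and $L_2$ and $L_3$ need at least two designated values. They also need an undesignated value, so $L_2$ needs three values.

**Undesignated values.** In $L_3$ the set $\{p,\Box^kp\}$ is also a theory. Choose $v$ designating it but not $p*p$. Then $v$ designates no mixed formula. If there were only one undesignated value, $r$ would extend to a countermodel valuation for the valid inference $p,\Box^Kp\vdash p*p$. So $L_3$ needs two undesignated values, and four values in all. ∎

## References

1. T. van Aardenne-Ehrenfest and N. G. de Bruijn, Circuits and trees in oriented linear graphs, *Simon Stevin* 28 (1951), 203–217.
2. A. Avron, Non-deterministic semantics for logics with a consistency operator, *Int. J. Approx. Reasoning* 45 (2007), 271–287.
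3. W. A. Carnielli and J. Marcos, Limits for paraconsistent calculi, *Notre Dame J. Formal Logic* 40 (1999), 375–390.
4. M. E. Coniglio and R. Ongaratto, A taxonomy for controlling (in)consistency, arXiv:2604.18766 (2026).
5. M. E. Coniglio and G. V. Toledo, Two decision procedures for da Costa's $C_n$ logics based on restricted Nmatrix semantics, *Studia Logica* 110 (2022), 601–642.
6. S. A. Cook, The complexity of theorem-proving procedures, *Proc. STOC* (1971), 151–158.
7. W. Craig and R. L. Vaught, Finite axiomatizability using additional predicates, *J. Symbolic Logic* 23 (1958), 289–308.
8. V. Greati and J. Marcos, Finite two-dimensional proof systems for non-finitely axiomatizable logics, arXiv:2205.08920 (2022).
9. R. E. Ladner, The computational complexity of provability in systems of modal propositional logic, *SIAM J. Comput.* 6 (1977), 467–480.
10. R. R. Leme, C. Olarte and E. Pimentel, Efficient decision procedures for RNmatrix semantics, arXiv:2605.01845 (2026).
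11. A. Loparić and E. H. Alves, The semantics of the systems $C_n$ of da Costa, *Proc. Third Brazilian Conference on Mathematical Logic* (1980), 161–172.
12. R. Statman, Intuitionistic propositional logic is polynomial-space complete, *Theoret. Comput. Sci.* 9 (1979), 67–72.
13. G. V. Toledo, *Multialgebras and Non-Deterministic Semantics applied to Paraconsistent Logics*, PhD thesis, University of Campinas, arXiv:2206.10748 (2022).
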